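\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Invisible potentials for the polyharmonic operator]{Invisible potentials for the perturbed polyharmonic operator with coefficients in Sobolev spaces of negative order}
\author{Claude}
\date{Autonomous unpublished manuscript}

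\begin{abstract}
We show that uniqueness in the inverse boundary problem for the perturbed polyharmonic operator fails in the class of form bounded perturbations, for all $n\ge3$ and $m\ge2$. We construct a coercive operator $(-\Delta)^m+P$, with $P$ of order at most $\lfloor m/2\rfloor+1$, whose Dirichlet-to-Neumann map does not change when a nonzero positive measure is added as a potential. We also find the exact threshold for this effect. Potentials carried by a thin set are always determined if, away from that set, $P$ has a divergence form with locally bounded coefficients and at most $3m/2$ derivatives in total. The counterexample has $\lfloor 3m/2\rfloor+1$ derivatives. The proof is based on complex geometric optics solutions which vanish across a torus and on a construction repeated at all scales of a Cantor set.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded open set with smooth boundary, and let $m\ge2$ be an integer. The operator $(-\Delta)^m$ is associated with the bilinear form
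$$
\cE(u,v)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_{\R^n}\p^\alpha u\,\p^\alpha v\,dx .
$$
We write $\cE_\Omega$ when the integral is taken over $\Omega$. All pairings in this paper are bilinear, and functions in $H^m_0$ of an open set are extended by zero.
\medskip

By a \emph{perturbation of order at most $K$} we mean an operator
$$
P=\sum_{|\alpha|\le K}A_\alpha\p^\alpha,
$$
where the $A_\alpha$ are complex distributions with compact support in $\Omega$, such that the form $P(u,v)=\<Pu,v\>$ is bounded on $H^m(\R^n)\times H^m(\R^n)$. This boundedness is what the variational formulation of the Dirichlet problem requires. Applying $P$ to monomials, one sees that it forces $A_\alpha\in H^{-m}(\R^n)$. A \emph{potential} is a perturbation of order zero. We identify bounded forms with operators $H^m\to H^{-m}$, and we set
$$
\cL_P=(-\Delta)^m+P.
$$
Suppose that $\cL_P:H^m_0(\Omega)\to H^{-m}(\Omega)$ is invertible. Let $\gamma u$ denote the traces on $\p\Omega$ of $u$ and of its first $m-1$ normal derivatives. For $f,h\in\prod_{j=0}^{m-1}H^{m-j-1/2}(\p\Omega)$, the Dirichlet-to-Neumann map is given by
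\begin{equation}\label{DN}
\<\cN_Pf,h\>=\cE_\Omega(u,v)+P(u,v),
\end{equation}
where $u,v\in H^m(\Omega)$ satisfy $\cL_Pu=0$, $\gamma u=f$ and $\gamma v=h$. The inverse problem asks whether $\cN_P$ determines $P$.
\medskip

Krupchyk, Lassas and Uhlmann \cite{KLU} proved uniqueness for first order perturbations. In particular, the gauge invariance of the case $m=1$ is absent for these operators. Coefficients of negative smoothness were introduced by Assylbekov \cite{As}, who treated $A\cdot D+q$ with $A\in W^{-\frac{m-2}2,\frac{2n}m}$, $q\in W^{-\frac m2+\delta,\frac{2n}m}$ and $n>m$. The restriction on the dimension was removed in \cite{AI}. Brown and Gauthier \cite{BG} and Brown, Faraco and Gauthier \cite{BFG} treated perturbations of order less than $m/2$ with $A_\alpha\in W^{|\alpha|-s,p}$, for suitable $p$ and $s<m/2+1$. They conjectured that the limit in this scale is $s=m$. For smooth coefficients, terms of order up to $m$ are considered in \cite{BKS}, and the linearized problem up to order $2m-1$ in \cite{SS}.
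\medskip

Behind this line of work is the question whether uniqueness persists for as long as the forward problem is well posed. For the conductivity equation the answer has recently been found to be negative. Uniqueness holds for uniformly elliptic conductivities in $W^{1,2}$ \cite{CJLT1}. It fails for bounded measurable conductivities \cite{OAI} and in $W^{1,p}$, $p<2$ \cite{CJLT2}. There the roughness lies in the principal part. A counterexample for Schr\"odinger operators with singular potentials is given in \cite{CJLT3}.
\medskip

The purpose of this paper is to give a negative answer for the polyharmonic operator, with the principal part unchanged and with a perturbation of about one quarter of the order of the operator. We need two more definitions. A set $E\subset\Omega$ is \emph{thin} if it is compact, has measure zero and $\R^n\setminus E$ is connected. A perturbation $P$ has \emph{divergence order at most $r$} in an open set $V$ if
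\begin{equation}\label{divorder}
P(u,v)=\sum_{\substack{|\alpha|,|\beta|\le m\\ |\alpha|+|\beta|\le r}}\int a_{\alpha\beta}\,\p^\alpha u\,\p^\beta v\,dx,\qquad u,v\in C_0^\infty(V),
\end{equation}
with $a_{\alpha\beta}\in L^\infty_{\rm loc}(V)$. Because of cancellations, the order of $P$ can be much smaller than its divergence order. Our main result is the following.

\begin{Theorem}\label{main}
Let $n\ge3$ and $m\ge2$. There are a perturbation $P$ of order at most $\lfloor m/2\rfloor+1$, a thin set $E\subset\Omega$ and a probability measure $\mu$ with support $E$ such that:
\begin{itemize}
\item[(i)] $\Re P(u,\bar u)\ge-\frac12\cE(u,\bar u)$ for $u\in H^m_0(\Omega)$, and the restriction map $H^m(\R^n)\to L^2(\mu)$ is bounded;
\item[(ii)] $P$ has divergence order at most $\lfloor3m/2\rfloor+1$ in $\R^n\setminus E$;
\item[(iii)] $\cN_{P+c\mu}=\cN_P$ for every $c\in L^\infty(\mu)$ with $\Re c\ge0$.
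\end{itemize}
If $n\ge2m$, then $E$ is a Cantor set of dimension $n-2m+1$. If $n<2m$, then $E$ is a point, $P:H^m\to H^{-m}$ is compact, and {\rm(ii)} holds in all of $\R^n$ with continuous coefficients.
\end{Theorem}

By (i) and the Lax--Milgram lemma, all the maps in (iii) are defined. For $m=2$ and $m=3$ the perturbation $P$ is of second order. The number in (ii) cannot be lowered, in any dimension and for any $m$.

\begin{Theorem}\label{sharp}
Let $E\subset\Omega$ be thin, and let $P$ be a perturbation of divergence order at most $3m/2$ in $\R^n\setminus E$. Let $q_1,q_2$ be potentials supported in $E$ such that $\cL_{P+q_j}:H_0^m(\Omega)\to H^{-m}(\Omega)$ is invertible, $j=1,2$. If $\cN_{P+q_1}=\cN_{P+q_2}$, then $q_1=q_2$.
\end{Theorem}

The Dirac measure is a sum of derivatives of order at most $n+1$ of continuous functions supported in any given neighbourhood of its pole. Hence Theorem~\ref{main} also gives a counterexample in which no coefficient is singular.

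\begin{Corollary}
If $m>n$, there are two distinct coercive operators $\cL_{P_1}$, $\cL_{P_2}$ with the same Dirichlet-to-Neumann map, where $P_1$ and $P_2$ have the form \eqref{divorder} in $\R^n$ with $r=\lfloor3m/2\rfloor+1$ and with coefficients in $C_0(\Omega)$.
\end{Corollary}

We should say what these results leave open. The coefficients of $P$ are complex, and the two operators differ only on a thin set. We do not settle the problem for form bounded perturbations of order at most $m/2$, which include the first order ones. The boundedness of $P$ comes from a cancellation between its terms, as for divergence free drifts when $m=1$ \cite{MV}. The conjecture of \cite{BG,BFG}, in which each term is bounded separately, is therefore not contradicted.
\medskip

To prove Theorem~\ref{main} we arrange that every source carried by $E$ produces a solution with compact support. The first ingredient is a solution which vanishes across a closed hypersurface. It is obtained by switching between modes of increasing frequency, a method that goes back to Pli\'s \cite{Pl}; see also \cite{Go,Mi}. We drive the switching by a null form, and this is what brings the order down to $\lfloor m/2\rfloor+1$. The second ingredient connects an arbitrary field to this solution by an almost accretive second order term, with a bound that is uniform over everything lying inside. Finally, for $n\ge2m$ we repeat the construction on a tree of boxes. The idea of constraining all solutions on a Cantor set by such a tree is due to \cite{OAI} and is also used in \cite{CJLT2}, in both cases for the conductivity equation. Theorem~\ref{sharp} rests on a divergence form version of Protter's unique continuation theorem \cite{Pr}.
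\medskip

The paper is organized as follows. Sections~\ref{sec:cgo} and~\ref{sec:block} contain the two ingredients, and Theorem~\ref{main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:carleman} contains the Carleman estimate and the proof of Theorem~\ref{sharp}. Appendix~\ref{app} gives a Hardy inequality and a trace inequality for the Cantor set.

\section{Complex geometric optics solutions vanishing across a torus}\label{sec:cgo}
From now on $K=\lfloor m/2\rfloor+1$, so that $2\le K\le m$ and $K>m/2$. We put
$$
d=\max(1,n-2m+1),\qquad \lambda=2^{-1/d}<2^{-1/n}.
$$
Let $R$ be an open box with sides $1,2^{-1/n},\dots,2^{-(n-1)/n}$. Halving its longest side gives two boxes similar to $R$ with ratio $2^{-1/n}$. Shrinking these about their centres, we obtain similarities $S_1,S_2$ of ratio $\lambda$ such that the boxes $R_j=S_jR$ have disjoint closures contained in $R$. Set
$$
U=R\setminus(\overline R_1\cup\overline R_2),\qquad N(u)^2=\sum_{l=1}^m\int_U|\nabla^lu|^2\,dx .
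$$
Note that $N$ vanishes on constants.

Fix smooth convex open sets $D_j\supset\overline R_j$ with disjoint closures in $R$, and let $D=D_1\cup D_2$. Take a smooth convex set which contains $\overline D$ and is relatively compact in $R$, and attach a thin handle to it. This gives an open solid torus $T$ with $\overline D\subset T\subset\subset R$. After a small deformation, $\p T$ is the image of a real analytic embedding of $(\R/2\pi\Z)\times\mathbb S^{n-2}$. We denote these coordinates by $(\theta,\omega)$.

By the Cauchy--Kovalevskaya theorem there is a function $\Phi$ near $\p T$, defined modulo $2\pi i$, with
$$
\nabla\Phi\cdot\nabla\Phi=0,\qquad\Phi|_{\p T}=i\theta,\qquad\p_{\mathbf n}\Phi|_{\p T}=-|\nabla_{\p T}\theta|,
$$
where $\mathbf n$ is the outer normal. Write $\Phi=-t+i\theta$. Then
\begin{equation}\label{eikonal}
|\nabla t|=|\nabla\theta|>0,\qquad\nabla t\cdot\nabla\theta=0,
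\end{equation}
and $t<0$ inside $T$. Extending $\omega$ smoothly, we get coordinates $(t,\theta,\omega)$ on a collar of $\p T$ which is relatively compact in $R\setminus\overline D$. We write $dx=\varrho\,dt\,d\theta\,d\omega$. Sets described by conditions on $t$ are subsets of this collar.
\medskip

Consider the bilinear expression
$$
J(u,v)=\sum_{l=0}^K(-1)^l\binom Kl\,\p_t^{K-l}\p_\theta^lu\;\p_t^l\p_\theta^{K-l}v .
$$
On exponentials in $(t,\theta)$ with exponents $a,b\in\C^2$ it is multiplication by $(a\wedge b)^K$. If $a+b+c=0$, then $a\wedge b=b\wedge c$. Hence $\int J(\phi,u)v=\int\phi J(u,v)$ with respect to $dt\,d\theta\,d\omega$, when $\phi$ has compact support. For a continuous function $\psi$ with compact support in the collar we define
\begin{equation}\label{Ppsi}
P_\psi(u,v)=(-1)^{m-K}\int\psi\,\p_\theta^{m-K}J(u,v)\,dt\,d\theta\,d\omega .
\end{equation}
Each term has between $K$ and $m$ derivatives on each of $u,v$, and $m+K$ derivatives in total. Thus $P_\psi$ has divergence order at most $m+K=\lfloor3m/2\rfloor+1$, with continuous coefficients, and
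\begin{equation}\label{Pbound}
|P_\psi(u,v)|\le C\|\psi\|_{L^\infty}N(u)N(v).
\end{equation}
On the other hand, for smooth $u$,
\begin{equation}\label{Pop}
P_\psi u=\varrho^{-1}J(\p_\theta^{m-K}\psi,u),
\end{equation}
so $P_\psi$ is a differential operator of order at most $K$. Approximating $\psi$ uniformly by smooth functions, we see that $P_\psi:H^m\to H^{-m}$ is compact.

\begin{Proposition}\label{prop:vanish}
Let $\varepsilon>0$. There are an arbitrarily small $\eta>0$, a continuous function $\psi$ with support in $\{-\eta<t\le0\}$, and a smooth function $W$ and a smooth vector field $F$ on a neighbourhood of $\{t\ge-\eta\}$, both vanishing for $t\ge0$, such that $P_\psi W$ is smooth and
$$
(-\Delta)^mW+P_\psi W=\dv F\quad\text{on }\{t\ge-\eta\}.
$$
Moreover $\|\psi\|_{L^\infty}\le\varepsilon$, we have $\nabla W\ne0$ and $|F|\le\varepsilon|\nabla W|$ for $-\eta\le t<0$, and $|F|/|\nabla W|\to0$ uniformly as $t\to0^-$.
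\end{Proposition}

\begin{proof}
We begin with the modes. Let $\mathcal T=2\nabla\Phi\cdot\nabla+\Delta\Phi$, so that
$$
e^{-\tau\Phi}\Delta e^{\tau\Phi}=\tau\mathcal T+\Delta .
$$
The surface $\p T$ is noncharacteristic for $\mathcal T$. By the Cauchy--Kovalevskaya theorem we solve $\mathcal Ta^{(0)}=0$ and $\mathcal Ta^{(l)}=-\Delta a^{(l-1)}$, $1\le l\le2m$, near $\p T$, with $a^{(0)}=1$ and $a^{(l)}=0$ on $\p T$. Then $a_\tau=\sum_l\tau^{-l}a^{(l)}$ is bounded with all derivatives, $|a_\tau|\ge1/2$ near $\p T$, and
\begin{equation}\label{wkb}
|\Delta^m(e^{\tau\Phi}a_\tau)|\le Ce^{-\tau t}
\end{equation}
for large integers $\tau$.

Since $K>m/2$, we can fix $p>2$ with $p(m-K)<m$. For large integers $k$ put
$$
\tau_k=\lfloor k^p\rfloor,\qquad\ell_k=k^{1-p},\qquad t_k=-\sum_{l\ge k}\ell_l .
$$
Then $t_k\uparrow0$ and
\begin{equation}\label{scales}
\tau_k\ell_k\sim k,\qquad(\tau_{k+1}-\tau_k)\ell_k=O(1),\qquad\tau_k^{-K}\ell_k^{-m}\sim k^{p(m-K)-m}\to0 .
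\end{equation}
Choose $c_k>0$ with $c_{k+1}e^{-\tau_{k+1}t_k}=c_ke^{-\tau_kt_k}$. Let $h_k$ be $c_ke^{\tau_k\Phi}a_{\tau_k}$ for even $k$, and the complex conjugate of this function for odd $k$. Thus consecutive modes rotate in opposite directions. The function
$$
\mathsf A(t)=c_ke^{-\tau_kt},\qquad t_k\le t<t_{k+1},
$$
is decreasing, and $\mathsf A(t_{k+1})\le e^{-k}\mathsf A(t_k)$.
\medskip

On the first half of $[t_k,t_{k+1}]$ we pass from $h_k$ to $h_k+h_{k+1}$, and on the second half from $h_k+h_{k+1}$ to $h_{k+1}$. On either half, let $h$ be the mode that is kept and $\tilde h$ the mode that is switched. Let $g(t)$ be the corresponding cutoff, which is constant near the ends of the half interval and varies on the scale $\ell_k$.

We write $\tau=\tau_k$ and $\ell=\ell_k$. For a positive sequence $M=M_k$, we say that $z\in S(M)$ if $|\p^\alpha z|\le C_\alpha M\ell^{-|\alpha|}$ on the half interval, uniformly in $k$. Let $\sigma_0$ and $\sigma_1$ be the $\theta$-frequencies of $h$ and $\tilde h$. They have opposite signs, and their moduli are $\tau_k$ and $\tau_{k+1}$ in some order. Put
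$$
\kappa=\sigma_1-\sigma_0,\qquad\sigma_j=\sigma_0+j\kappa,\qquad e_j=c_ke^{-\tau t+i\sigma_j\theta}.
$$
Then $|\kappa|\sim\tau$, and $|\sigma_j|\ge3\tau$ for $j\ge2$. By \eqref{scales}, $h=e_0z_0$ and $g\tilde h=e_1z_1$ with $z_0,1/z_0,z_1\in S(1)$. The operator $\tau_l\mathcal T+\Delta$, $l=k,k+1$, and its conjugate map $S(M)$ to $S(M\tau/\ell)$. Therefore
$$
[(-\Delta)^m,g]\tilde h=e_1y,\qquad y\in S\big((\tau/\ell)^m\big),\qquad\supp y\subset\supp g' .
$$

We look for $W$ and $\psi$ on the half interval in the form
$$
W=\sum_{j=0}^Le_jz_j,\qquad\psi=\phi\,e^{i\kappa\theta},
$$
where $L\ge2p$ is a fixed integer and $\phi,z_2,\dots,z_L$ are supported in $\supp g'$. Define differential operators $\mathcal A_j$ and $\mathcal B_j$ by
$$
(-\Delta)^m(e_jz)=e_j\mathcal A_jz,\qquad P_\psi(e_jz)=e_{j+1}\mathcal B_j(\phi,z).
$$
For $z\in S(M)$ and $\phi\in S(M')$, it follows from \eqref{eikonal} and \eqref{Pop} that
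\begin{align*}
\mathcal A_jz&=|\nabla t|^{2m}(\sigma_j^2-\tau^2)^mz&&\text{modulo }S(k^{-1}\tau^{2m}M),\\
\mathcal B_j(\phi,z)&=\varrho^{-1}(i\kappa)^m\tau^K\phi z&&\text{modulo }S(k^{-1}\tau^{m+K}MM').
\end{align*}
Indeed, in every omitted term at least one factor $\tau$ is replaced by at most $\ell^{-1}\sim\tau/k$. So the maps $\phi\mapsto\mathcal B_0(\phi,z_0)$ and $\mathcal A_j$, $j\ge2$, are nonvanishing multipliers, up to differential operators which are smaller by a factor $k^{-1}$. A finite Neumann series inverts them up to any power of $k^{-1}$, without increasing supports. We solve successively
$$
\mathcal B_0(\phi,z_0)=-y,\qquad\mathcal A_jz_j=-\mathcal B_{j-1}(\phi,z_{j-1}),\quad2\le j\le L,
$$
with errors in $S(1)$. This gives
$$
\phi\in S(\tau^{-K}\ell^{-m}),\qquad z_j\in S(k^{-m(j-1)}).
$$
The remaining term $\mathcal B_L(\phi,z_L)$ lies in $S(\tau^{2m}k^{-mL})\subset S(1)$. Together with \eqref{wkb}, we obtain
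\begin{equation}\label{err}
|(-\Delta)^mW+P_\psi W|\le C\mathsf A(t).
\end{equation}

Let $X=\p_t+i\,\mathrm{sgn}(\sigma_0)\p_\theta$. Then $Xe_0=-(\tau+|\sigma_0|)e_0$, while $Xe_1=(|\sigma_1|-\tau)e_1=O(\ell^{-1})e_1$. The terms with $j\ge2$ contribute $O(\tau k^{-m})\mathsf A$ to $XW$. Hence, for large $k$,
\begin{equation}\label{gradlower}
|\nabla W|\ge c\,\tau_k\mathsf A(t),\qquad t_k\le t<t_{k+1}.
\end{equation}

The pieces fit together smoothly, and $\psi$ vanishes near every surface $\{t=t_k\}$. By \eqref{scales}, $\psi\to0$ as $t\to0^-$. Every derivative of $W$ and of $P_\psi W$ is bounded by $\mathsf A$ times a power of $k$. So after extension by zero to $t\ge0$, the function $\psi$ is continuous, and $W$ and $e=(-\Delta)^mW+P_\psi W$ are smooth. No term supported on $\p T$ appears, since by \eqref{Pbound} the operator $P_\psi$ is the norm convergent sum of its pieces. Put
$$
F=-\varrho^{-1}\Big(\int_t^0\varrho\,e\,dt'\Big)\p_t .
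$$
Then $\dv F=e$. Since $\mathsf A$ is decreasing, \eqref{err} gives $|F|\le C\mathsf A(t)$, and \eqref{gradlower} gives $|F|/|\nabla W|\le C/\tau_k$. It remains to take $\eta=-t_k$ with $k$ large, and to replace $\psi$ by zero for $t\le-\eta$.
\end{proof}

\section{Compactly supported solutions with a prescribed source}\label{sec:block}
Fix $\varepsilon>0$, and take $\eta,\psi,W,F$ from Proposition~\ref{prop:vanish}, with $\{-2\eta\le t\le0\}$ contained in the collar. We call a matrix function $b\in L^\infty(\R^n;\C^{n\times n})$ \emph{admissible} if it vanishes outside $T\setminus D$ and
$$
\Re(b\xi\cdot\bar\xi)\ge-2\varepsilon|\xi|^2,\qquad\xi\in\C^n .
$$
For such $b$ we put $Q_b=P_\psi-\dv b\nabla$. By \eqref{Pbound},
\begin{equation}\label{Qb}
|Q_b(u,v)|\le C(\varepsilon+\|b\|_{L^\infty})N(u)N(v),\qquad\Re Q_b(u,\bar u)\ge-C\varepsilon N(u)^2,
\end{equation}
with $C$ independent of $\varepsilon$ and $b$.

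An \emph{inner form} is a bounded bilinear form $B$ on $H^m(\R^n)$ with two properties. First, $B(u,v)=0$ whenever $u$ or $v$ is constant on each of the boxes $R_1,R_2$. Second, $\Re B(u,\bar u)\ge-\frac12\cE(u,\bar u)$ for $u\in H^m_0(R)$. No upper bound on $B$ is prescribed.

\begin{Proposition}\label{prop:block}
Let $\nu\in H^{-m}(\R^n)$ be a measure supported in $\overline R_1\cup\overline R_2$, with $\nu(\overline R_1)=1$ and with total mass $s\in\{0,1\}$. There is a constant $C_\nu$ with the following property. For every inner form $B$ there are a continuous admissible $b$ with $\|b\|_{L^\infty}\le C_\nu$, a function $q\in C_0^\infty(U)$ with $\Re q\ge0$, and $w\in H^m(\R^n)$ supported in $\overline T$, such that
\begin{equation}\label{blockeq}
\big((-\Delta)^m+B+Q_b+q\big)w=\nu\quad\text{in }\R^n .
\end{equation}
If $s=0$, then $q=0$.
\end{Proposition}

\begin{proof}
It is enough to show that every sequence $B_k$ of inner forms has a subsequence for which \eqref{blockeq} can be achieved with $b_k$ bounded in $L^\infty$. A constant sequence then gives existence, and the uniform bound follows by contradiction.

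Put
$$
T'=T\setminus\{t\ge-2\eta\},\qquad\cO=T\setminus\big(\overline D\cup\{t\ge-\eta\}\big).
$$
The set $\cO$ is a smooth connected domain, with boundary $\p D\cup\{t=-\eta\}$. Let $G_k:H^{-m}(T')\to H^m_0(T')$ be the inverse of $(-\Delta)^m+B_k$. By coercivity these operators are uniformly bounded, so we may assume that $G_k\to G$ in the weak operator topology. If $\phi\in H^m_0(T')$ is constant on each box $R_j$, then
\begin{equation}\label{G}
\cE(Gf,\phi)=\<f,\phi\>,\qquad G(-\Delta)^m\phi=\phi,
\end{equation}
since the same holds for every $G_k$. In particular $(-\Delta)^mGf=f$ in $T'\cap U$. We first carry out the construction for $G$.
\medskip

\emph{Step 1. Removing critical points from $\p D$.} We claim that for each $x\in\p D$ the map $g\mapsto\nabla Gg(x)$ takes $C_0^\infty(\cO\cap T')$ onto $\C^n$. A similar argument appears in \cite[Section 3.1]{CJLT2}.

Otherwise some $\xi\in\C^n\setminus\{0\}$ annihilates the range. Let $V\subset\subset T'\cap U$ be a ball centred at $x$. By interior regularity, $z(g)=\xi\cdot\nabla Gg(x)$ defines a distribution in $V$, and by \eqref{G} it satisfies $(-\Delta)^mz=-\xi\cdot\nabla\delta_x$. Thus $z$ is analytic in $V\setminus\{x\}$. It vanishes in $V\cap\cO$, so it is supported at $x$. Taking Fourier transforms, we find that a nonzero linear function is divisible by a polynomial of degree $2m$, which is absurd.

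By compactness, one finite dimensional space of functions $g$ gives surjectivity at all points of $\p D$. Since $\dim\p D<2n$, Sard's theorem provides arbitrarily small $g$ in this space such that
$$
v=G(\nu+g)\quad\text{satisfies}\quad\nabla v\ne0\text{ on }\p D .
$$

\emph{Step 2. A field with positive dissipation.} Take real functions $\chi\in C_0^\infty(D)$ and $\chi_1\in C_0^\infty(T')$, with $\chi=1$ near $\overline R_1\cup\overline R_2$, $\chi_1=1$ near $\overline D_1$ and $\chi_1=0$ near $\overline D_2$. The functional
$$
\Pi(w)=-\Re\cE\big(w,(1-\chi)\bar w\big)
$$
is continuous on $H^m(\R^n)$. For $M>0$ and $w^0=v-M\chi_1$, formula \eqref{G} gives
$$
\Pi(w^0)=M\big(1+\Re\<g,\chi_1\>\big)-M^2\cE(\chi_1,\chi_1)-\Re\<g,\overline{w^0}\>.
$$
We choose first $M$ and then $g$ so small that $\Pi(w^0)>0$. By density there is $w^1\in H^m$ which has compact support in $T'$, is smooth outside $\overline R_1\cup\overline R_2$, equals $w^0$ near $\overline D$, and satisfies $\Pi(w^1)>0$.

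Fix a smooth $g_0\ge0$ with integral one and with support in $\{-2\eta<t<-\eta\}$. Extend $W$ and $F$ from $\{t\ge-\eta\}$ to smooth objects on $\R^n$ which vanish in $T'$ and outside $T$, with $W=1$ on $\supp g_0$. Let $\varpi\in C^\infty(\R^n)$ be positive in $\cO$ and zero elsewhere. We set
$$
w=w^1+\sigma W+\varpi(x)(\xi_0+\xi\cdot x),\qquad\sigma>0,\quad(\xi_0,\xi)\in\C^{1+n}.
$$
We shall take $\sigma$ small, and then $(\xi_0,\xi)$ much smaller than $\sigma$, so that $\Re w>0$ on $\supp g_0$.

At each point of $\cO$ the parameters $(\xi_0,\xi)$ move $\nabla w$ in all directions of $\C^n=\R^{2\times n}$. The real $2\times n$ matrices of rank zero and of rank one have codimensions $2n$ and $n-1$. By parametric transversality, for almost all parameters $\nabla w\ne0$ in $\cO$, and the set
$$
Z=\{x\in\cO:\ d\Re w\wedge d\Im w=0\}
$$
is a submanifold of dimension one, possibly empty. On $\p\cO$ the gradient of $w$ equals $\nabla v$ or $\sigma\nabla W$. Hence $\nabla w\ne0$ on $\overline\cO$.
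\medskip

\emph{Step 3. A flux for the residual.} Let $f\in C_0^\infty(\R^n)$ be equal to $(-\Delta)^mw$ outside $\overline R_1\cup\overline R_2$ and to zero in $D$. These definitions agree because $w-v$ is locally constant in $D$. By \eqref{G} we have $\cE(w,\chi)=\cE(v,\chi)=s$. Hence
$$
\int f\,dx=\cE(w,1-\chi)=-s,\qquad\Pi(w)=-\Re\int f\bar w\,dx .
$$
The function $f+P_\psi w+sg_0-\sigma\dv F$ is smooth and supported in $\overline\cO$, by Proposition~\ref{prop:vanish}. Its integral is zero, since $P_\psi(w,1)=0$.

We use Bogovski\u\i's theorem \cite[Theorem III.3.1]{Ga}: the divergence has a bounded linear right inverse $\mathfrak B$ from the functions in $L^{2n}(\cO)$ with mean zero to $W_0^{1,2n}(\cO)$. Fields in the latter space are continuous when extended by zero. We obtain a continuous field $Y^0$ with
\begin{equation}\label{flux}
\dv Y^0=f+P_\psi w+sg_0\quad\text{in }\R^n,\qquad Y^0=\sigma F\quad\text{outside }\cO .
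\end{equation}
Pairing \eqref{flux} with $\bar w$, and using that $w=\sigma W$ for $t\ge-\eta$, we get
\begin{equation}\label{power}
\Re\int_\cO Y^0\cdot\nabla\bar w\,dx=\Pi(w)+O(\sigma)=\Pi(w^1)+O(\sigma)>0
\end{equation}
if $\sigma$ is small enough.
\medskip

\emph{Step 4. From integrated to pointwise dissipation.} Put
$$
H=\Re(Y^0\cdot\nabla\bar w)+2\varepsilon|\nabla w|^2 .
$$
Then $H>0$ on $\p\cO$, because $Y^0=0$ on $\p D$ and $|Y^0|\le\varepsilon|\nabla w|$ on $\{t=-\eta\}$. We claim that there is a divergence free field $Y'\in C_0^\infty(\cO;\C^n)$ such that
\begin{equation}\label{pointwise}
H+\Re(Y'\cdot\nabla\bar w)>0\quad\text{on }\overline\cO .
\end{equation}

Suppose not. By the Hahn--Banach theorem, the affine space of these functions can be separated from the open cone of positive functions in $C(\overline\cO;\R)$. So there is a nonzero measure $\Lambda\ge0$ on $\overline\cO$ with
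$$
\int H\,d\Lambda\le0,\qquad\int\Re(Y'\cdot\nabla\bar w)\,d\Lambda=0\quad\text{for all such }Y'.
$$
The second condition says that $\Lambda\,d\Re w$ and $\Lambda\,d\Im w$ are closed in $\cO$. Regarding $\Lambda$ as a distribution, we get
$$
d\Lambda\wedge d\Re w=d\Lambda\wedge d\Im w=0 .
$$
Near any point of $\cO$ one of $\Re w,\Im w$ can be taken as the first coordinate $y_1$ in a coordinate box. Call the other one $w_2$. Then $\Lambda$ depends only on $y_1$, and $\Lambda'(y_1)\,\p_{y_j}w_2=0$ for $j\ge2$. Every slice $\{y_1=\mathrm{const}\}$ has dimension $n-1\ge2$, so it contains a point outside $Z$. At such a point some $\p_{y_j}w_2$, $j\ge2$, is nonzero. It follows that $\Lambda'=0$.

Since $\cO$ is connected, $\Lambda$ is the sum of a nonnegative multiple of Lebesgue measure on $\cO$ and a nonnegative measure on $\p\cO$. By \eqref{power} and the positivity of $H$ on $\p\cO$, we get $\int H\,d\Lambda>0$. This contradiction proves the claim. We put $Y=Y^0+Y'$.
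\medskip

\emph{Step 5. Return to $B_k$.} The functions $v_k=G_k(\nu+g)$ converge to $v$ weakly in $H^m$, and $v_k-v$ is polyharmonic in $T'\cap U$. Hence $v_k\to v$ in $C^\infty(T'\cap U)$. Take $\chi_2\in C_0^\infty(T')$ equal to one near $\overline D$, and put
$$
w_k=w+\chi_2(v_k-v).
$$
Define $f_k$ from $w_k$ as in Step 3. Then $f_k-f$ is supported in $\overline\cO$, has integral zero and tends to zero uniformly. Put $Y_k=Y+\mathfrak B(f_k-f)$. For large $k$, the gradient of $w_k$ is bounded away from zero on $\overline\cO$, and \eqref{pointwise} gives
$$
\Re(Y_k\cdot\nabla\bar w_k)\ge-2\varepsilon|\nabla w_k|^2\quad\text{in }T\setminus D .
$$
In the part $-\eta\le t<0$ this follows from Proposition~\ref{prop:vanish}, which also shows that $|Y_k|/|\nabla w_k|$ is bounded in $T\setminus D$ uniformly in $k$.

Let $e=\nabla w_k/|\nabla w_k|$ and write $(a\otimes a')\xi=(a'\cdot\xi)a$. We define
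$$
b_k=\frac{Y_k\otimes\bar e-e\otimes\overline Y_k+(\overline Y_k\cdot e)\,e\otimes\bar e}{|\nabla w_k|}\quad\text{in }T\setminus D,
$$
and $b_k=0$ elsewhere. These matrices are continuous and uniformly bounded, and
$$
b_k\nabla w_k=Y_k,\qquad\Re(b_k\xi\cdot\bar\xi)=\frac{\Re(Y_k\cdot\nabla\bar w_k)}{|\nabla w_k|^2}\,|\bar e\cdot\xi|^2 .
$$
So $b_k$ is admissible. Let $q=sg_0/w$ on $\supp g_0$, and $q=0$ elsewhere. Then $\Re q\ge0$.

The difference $w_k-v_k$ is locally constant in $D$. Splitting a test function as $\chi\phi+(1-\chi)\phi$, we therefore get
$$
\big((-\Delta)^m+B_k\big)w_k=\nu+f_k .
$$
By \eqref{flux},
$$
(Q_{b_k}+q)w_k=P_\psi w-\dv Y_k+sg_0=-f_k .
$$
The sum of these two identities is \eqref{blockeq}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
After a translation and a dilation we may assume that $\overline R\subset\Omega$. We shall construct $P$ and $\mu$, supported in $\overline R$, which satisfy (i), (ii) and the following condition:
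\begin{equation}\label{hidden}
\cL_P^{-1}(\phi\mu)=0\quad\text{in }\Omega\setminus\overline R\qquad\text{for every }\phi\in L^2(\mu).
\end{equation}
Here $\cL_P^{-1}:H^{-m}(\Omega)\to H^m_0(\Omega)$ is the Dirichlet inverse.

Condition \eqref{hidden} implies (iii). Indeed, suppose that $\cL_{P+c\mu}u=0$, and put $w=\cL_P^{-1}(cu\mu)$. Then $\cL_P(u+w)=0$, and $u+w=u$ in $\Omega\setminus\overline R$. Choosing in \eqref{DN} a function $v$ which vanishes near $\overline R$, we get $\cN_{P+c\mu}\gamma u=\cN_P\gamma u$.
\medskip

\emph{The case $n<2m$.} Let $x_0\in R_1$ and $\mu=\delta_{x_0}$, which belongs to $H^{-m}$. Apply Proposition~\ref{prop:block} with $B=0$ and $\nu=\mu$, and put $P=Q_b+q$. If $\varepsilon$ is small, \eqref{Qb} and the Poincar\'e inequality give (i). Equation \eqref{blockeq} gives \eqref{hidden}. The remaining assertions follow from \eqref{Ppsi}, \eqref{Pop} and the continuity of $b$.
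\medskip

\emph{The case $n\ge2m$.} For a finite word $I=j_1\dots j_l$ in the letters $1,2$, we write $|I|=l$ and
$$
S_I=S_{j_1}\circ\dots\circ S_{j_l},\qquad R_I=S_IR,\qquad U_I=S_IU .
$$
The sets $U_I$ are pairwise disjoint. The Cantor set $\bigcap_l\bigcup_{|I|=l}\overline R_I$ has dimension $d=n-2m+1$. Let $\mu_\emptyset$ be the probability measure on it which gives mass $2^{-|I|}$ to $R_I$, and let $\mu_I=(S_I)_*\mu_\emptyset$. Then
\begin{equation}\label{split}
\mu_I=\tfrac12(\mu_{I1}+\mu_{I2}),
\end{equation}
and $\mu_I\in H^{-m}$ by Proposition~\ref{prop:trace}. For a form $Q$ we define its rescaled copy by
$$
[Q]_I(u,v)=\lambda^{|I|(n-2m)}Q(u\circ S_I,v\circ S_I).
$$
With this normalization $[\cE]_I=\cE$. We also put $N_I(u)^2=\lambda^{|I|(n-2m)}N(u\circ S_I)^2$. By Proposition~\ref{prop:hardy},
\begin{equation}\label{hardy}
\sum_IN_I(u)^2\le C\|u\|_{H^m(R)}^2 .
\end{equation}

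Consider a sum $\sum_I[Q_{b_I}]_I$ over any set of words, with $b_I$ admissible and uniformly bounded. By \eqref{Qb} and \eqref{hardy} it is a bounded form, and its partial sums converge strongly as operators $H^m\to H^{-m}$. The coefficients of the partial sums are determined by their action on monomials, so they converge as well. Hence the sum is a perturbation of order at most $K$. We now fix $\varepsilon$ so small that
\begin{equation}\label{coercive}
\Re\sum_I[Q_{b_I}]_I(u,\bar u)\ge-\tfrac12\cE(u,\bar u),\qquad u\in H^m_0(\Omega),
\end{equation}
for all such sums. This is possible because the lower bound in \eqref{Qb} does not depend on $\|b\|_{L^\infty}$. If the empty word is not used, such a sum is an inner form.
\medskip

We first build trees of finite depth, starting from the leaves. Suppose that $b^0,\dots,b^{k-1}$ have been chosen. Apply Proposition~\ref{prop:block} with
$$
B=\sum_{1\le|I|\le k}[Q_{b^{k-|I|}}]_I,\qquad\nu=\mu_1-\mu_2,
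$$
where $B=0$ if $k=0$. We obtain $b^k$ and $w^k$, with $\supp w^k\subset\overline T$, such that
$$
\big((-\Delta)^m+P_k\big)w^k=\mu_1-\mu_2,\qquad P_k=\sum_{|I|\le k}[Q_{b^{k-|I|}}]_I .
$$
The source is the same at every step, so the $b^k$ are bounded in $L^\infty$ by a single constant. By \eqref{coercive}, the $w^k$ are bounded in $H^m$.

For $|I|\le k$, the function $w_{I,k}=\lambda^{|I|(2m-n)}w^{k-|I|}\circ S_I^{-1}$ has compact support in $R_I$. The terms of $P_k$ whose words do not begin with $I$ vanish on it. The other terms add up to $[P_{k-|I|}]_I$. Hence
\begin{equation}\label{finite}
\big((-\Delta)^m+P_k\big)w_{I,k}=\mu_{I1}-\mu_{I2}.
\end{equation}

By a diagonal argument, choose a sequence of $k\to\infty$ along which $b^{k-l}\to b_l$ weakly$^*$ in $L^\infty$ for every $l$, and $w_{I,k}\to w_I$ weakly in $H^m$ for every $I$. The matrices $b_l$ are admissible and uniformly bounded. Since $m\ge2$, we have $\nabla w_{I,k}\to\nabla w_I$ strongly in $L^2$. So each term of \eqref{finite}, tested against a fixed $\phi\in H^m$, converges. The terms with words of length greater than $l$ contribute at most
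$$
C\|w_{I,k}\|_{H^m}\Big(\sum_{|I'|>l}N_{I'}(\phi)^2\Big)^{1/2},
$$
which tends to zero as $l\to\infty$, uniformly in $k$. Therefore
\begin{equation}\label{limit}
\Big((-\Delta)^m+\sum_{I'}[Q_{b_{|I'|}}]_{I'}\Big)w_I=\mu_{I1}-\mu_{I2},\qquad\supp w_I\subset R_I .
\end{equation}

Now let $B$ be the sum of $[Q_{b_{|I|}}]_I$ over the words beginning with the letter $1$. Put $\mu=\mu_1$ and $E=\supp\mu$. Apply Proposition~\ref{prop:block} once more, to this $B$ and to $\nu=\mu$, and define
$$
P=B+Q_b+q .
$$
Property (i) follows from \eqref{coercive}, the inequality $\Re q\ge0$ and Proposition~\ref{prop:trace}. The sum defining $B$ is locally finite outside $E$, which gives (ii). The set $E$ has measure zero. Its complement is an increasing union of connected sets, namely complements of finitely many disjoint closed boxes. So $E$ is thin.

It remains to prove \eqref{hidden}. The set $\mathcal H$ of all $f\in H^{-m}(\Omega)$ with $\cL_P^{-1}f=0$ in $\Omega\setminus\overline R$ is a closed subspace. It contains $\mu_1$ by \eqref{blockeq}. If $I$ begins with $1$, then $P$ acts on $w_I$ in the same way as the sum in \eqref{limit}, so $\mu_{I1}-\mu_{I2}\in\mathcal H$. By \eqref{split} and induction, $\mu_I\in\mathcal H$ for all words beginning with $1$. These measures are multiples of $1_{R_I}\mu$, and the functions $1_{R_I}$ span a dense subspace of $L^2(\mu)$. By Proposition~\ref{prop:trace}, we conclude that $\phi\mu\in\mathcal H$ for every $\phi\in L^2(\mu)$. This completes the proof of Theorem~\ref{main}.\qed

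\section{Carleman estimates and proof of Theorem~\ref{sharp}}\label{sec:carleman}
We use the semiclassical norms $\|u\|_{H^s_{\rm scl}}=\|\<hD\>^su\|_{L^2(\R^n)}$. The proof of the next result is the usual iteration of a Carleman estimate for the Laplacian. We keep track of one constant in order to include the endpoint $3m/2$.

\begin{Proposition}\label{prop:ucp}
Let $V$ be a connected open set in which $P$ has divergence order at most $3m/2$. If $w\in H^m(\R^n)$ satisfies $\cL_Pw=0$ in $V$ and vanishes in a nonempty open subset of $V$, then $w=0$ in $V$.
\end{Proposition}

\begin{proof}
Otherwise there is a closed ball $\overline{B(x_1,r)}\subset V$ which meets $\supp w$ in exactly one point $x_0$, lying on its boundary. Put
$$
\rho=r-|x-x_1|,\qquad\varphi=\rho+M\rho^2/2,
$$
where $M\ge2/r$ will be chosen large. The operator $\Delta_\varphi=e^{\varphi/h}(-h^2\Delta)e^{-\varphi/h}$ has semiclassical principal symbol $p=|\xi|^2-|\nabla\varphi|^2+2i\nabla\varphi\cdot\xi$. At the zeros of $p$ over $x_0$ we have $|\xi|=1$ and
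$$
\{\Re p,\Im p\}=4\varphi''(\xi,\xi)+4\varphi''(\nabla\varphi,\nabla\varphi)=4(M-1/r)\ge2M .
$$
Hence, for $M'$ large and $x$ in a small neighbourhood $V_0$ of $x_0$,
$$
M'|p|^2+\{\Re p,\Im p\}\ge\tfrac M4\<\xi\>^4 .
$$
We also arrange that $|\nabla\varphi|\le2$ and $\rho>-1/M$ in $V_0$.

Expand $\|\Delta_\varphi u\|_{L^2}^2$ in terms of the real and imaginary parts of $\Delta_\varphi$, and apply the semiclassical G\aa rding inequality \cite[Chapters 4 and 7]{Zw}. For $u\in C_0^\infty(V_0)$ and small $h$ this gives the case $s=0$ of
$$
(Mh)^{1/2}\|u\|_{H^{s+2}_{\rm scl}}\le C\|\Delta_\varphi u\|_{H^s_{\rm scl}} .
$$
Here $C$ is independent of $M$, while $V_0$ and the range of $h$ depend on $M$. After shrinking $V_0$, the same estimate holds for $|s|\le m$. To see this, apply the case $s=0$ to a cutoff of $\<hD\>^su$. The errors are $O_M(h)\|u\|_{H^{s+2}_{\rm scl}}$, and they are absorbed for small $h$. Iterating $m$ times, we get
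$$
(Mh)^{m/2}\|u\|_{H^m_{\rm scl}}\le C\|\Delta_\varphi^mu\|_{H^{-m}_{\rm scl}} .
$$
On the other hand, \eqref{divorder} gives, for small $h$,
$$
\|h^{2m}e^{\varphi/h}Pe^{-\varphi/h}u\|_{H^{-m}_{\rm scl}}\le Ch^{2m-3m/2}\|u\|_{H^m_{\rm scl}},
$$
again with $C$ independent of $M$. Fixing $M$ large, we obtain
$$
h^{m/2}\|u\|_{H^m_{\rm scl}}\le C\|h^{2m}e^{\varphi/h}\cL_Pe^{-\varphi/h}u\|_{H^{-m}_{\rm scl}} .
$$
By density this holds for $u=e^{\varphi/h}\chi w$, where $\chi\in C_0^\infty(V_0)$ equals one near $x_0$. The distribution $\cL_P(\chi w)\in H^{-m}$ is supported in $\supp w\cap\supp\nabla\chi$, where $\varphi\le-2\delta$ for some $\delta>0$. So the right-hand side is $O(e^{-\delta/h})$. Letting $h\to0$, we find that $w=0$ near $x_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $u_1,u_2\in H^m(\Omega)$ satisfy $\cL_{P+q_j}u_j=0$ and $\gamma u_1=\gamma u_2$. Extend $w=u_1-u_2$ by zero. By \eqref{DN} and the equality of the Dirichlet-to-Neumann maps,
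$$
\cL_{P+q_2}w=(q_2-q_1)u_1\quad\text{in }\R^n .
$$
In particular $\cL_Pw=0$ in the connected set $\R^n\setminus E$. Since $w=0$ outside $\Omega$, Proposition~\ref{prop:ucp} shows that $w=0$ outside $E$. As $E$ has measure zero, $w=0$. Thus $(q_1-q_2)u=0$ for every solution $u\in H^m(\Omega)$ of $\cL_{P+q_1}u=0$.

Put $f=q_1-q_2\in H^{-m}$. Then $\<f,u\>=0$ for all these solutions. Let $a$ denote the form $\cE_\Omega+P+q_1$. Let $z\in H^m_0(\Omega)$ solve the transposed problem, that is, $a(v,z)=\<f,v\>$ for all $v\in H_0^m(\Omega)$. The same identity holds when $v$ is a solution of $\cL_{P+q_1}v=0$, because then both sides vanish. Hence it holds for all $v\in H^m(\Omega)$. So the extension of $z$ by zero satisfies $\cL_{P+q_1}^tz=f$ in $\R^n$. Transposition preserves the divergence order, and Proposition~\ref{prop:ucp} gives $z=0$ as before. Therefore $f=0$.
\end{proof}

\appendix
\section{Hardy and trace inequalities for the Cantor set}\label{app}
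In this appendix $n\ge2m$, $d=n-2m+1$ and $2\lambda^d=1$. We keep the notation of Section~\ref{sec:proof}.

\begin{Proposition}\label{prop:hardy}
For $u\in H^m(R)$,
$$
\sum_IN_I(u)^2=\sum_I\sum_{l=1}^m\lambda^{-2(m-l)|I|}\int_{U_I}|\nabla^lu|^2\,dx\le C\|u\|^2_{H^m(R)} .
$$
\end{Proposition}

\begin{proof}
The equality is a change of variables. For the inequality, it is enough to show that for $1\le s\le m-1$ and $f\in H^1(R)$,
\begin{equation}\label{onestep}
\sum_I\lambda^{-2s|I|}\int_{U_I}|f|^2\le C\int_U|f|^2+C\sum_I\lambda^{-2(s-1)|I|}\int_{U_I}|\nabla f|^2 .
\end{equation}
One then applies this successively to $f=\nabla^{m-s}u$, $s=1,\dots,m-1$.

Let $f_I$ be the mean of $f$ over $U_I$, and put
$$
X_k^2=\lambda^{k(n-2s)}\sum_{|I|=k}|f_I|^2,\qquad Y_k^2=\lambda^{-2(s-1)k}\sum_{|I|=k}\int_{U_I}|\nabla f|^2 .
$$
By the Poincar\'e inequality on $U_I$, the left-hand side of \eqref{onestep} is at most $C\sum_k(X_k^2+Y_k^2)$. The Poincar\'e inequality on the connected Lipschitz domain $U_I\cup\p R_{Ij}\cup U_{Ij}$ gives
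$$
|f_{Ij}-f_I|^2\le C\lambda^{|I|(2-n)}\int_{U_I\cup U_{Ij}}|\nabla f|^2 .
$$
Consequently
$$
X_{k+1}\le(2\lambda^{n-2s})^{1/2}X_k+C(Y_k+Y_{k+1}).
$$
Since $2\lambda^{n-2s}=\lambda^{2m-1-2s}<1$, we obtain $\sum_kX_k^2\le CX_0^2+C\sum_kY_k^2$. This proves \eqref{onestep}.
\end{proof}

\begin{Proposition}\label{prop:trace}
For every word $I$, the map $\phi\mapsto\phi\mu_I$ is bounded from $L^2(\mu_I)$ to $H^{-m}(\R^n)$. Equivalently, the restriction map $H^m(\R^n)\to L^2(\mu_I)$ is bounded.
\end{Proposition}

\begin{proof}
By construction $\mu_I(B(x,r))\le C_Ir^d$. The kernel $\Gamma$ of $(1-\Delta)^{-m}$ is positive and satisfies $\Gamma(x)\le C|x|^{-d+1/2}$, since $n-2m<d-1/2$. Hence $\Gamma*\mu_I$ is bounded. Schur's test gives
$$
\|\phi\mu_I\|_{H^{-m}}^2=\iint\Gamma(x-y)\phi(x)\overline{\phi(y)}\,d\mu_I(x)\,d\mu_I(y)\le C\|\phi\|^2_{L^2(\mu_I)} .
$$
The second assertion follows by duality.
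\end{proof}

\end{document}
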